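\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dotnorm}{\mathrel{\dot{\lhd}}}
\newcommand{\nb}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The MSQT by change of peripheral structure]{The Malnormal Special Quotient Theorem by change of peripheral structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wise's Malnormal Special Quotient Theorem, in the stronger form due to Agol, Groves and Manning. We show that the vertex groups of a suitable hierarchy form finitely many peripheral structures on one group, so that Osin's Dehn filling theorem alone carries the hierarchy to the quotient.
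\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Virtually special hyperbolic groups owe much of their usefulness to the separability of their quasiconvex subgroups \cite{HW08}. Wise's \emph{Malnormal Special Quotient Theorem} (MSQT) \cite{Wise} says that one stays in this class on killing suitable finite-index subgroups of an almost malnormal quasiconvex collection. It is an ingredient of both Wise's Quasiconvex Hierarchy Theorem and Agol's theorem on cubulated hyperbolic groups \cite{VH}, so we use neither of those results.

We know of two earlier proofs. Wise's uses cubical small cancellation theory. Agol, Groves and Manning \cite{AGM} use Dehn filling instead, and also allow the subgroups being killed to have infinite index. Einstein \cite{Ein} has adapted their method to relatively hyperbolic groups. Both proofs construct a hierarchy for a finite-index subgroup of the quotient, and then quote the combination theorem of Hsu--Wise \cite{HsuWise} and Haglund--Wise \cite{HW12}, which does not depend on the MSQT. We finish in the same way. What we simplify is the construction of the hierarchy and its passage to the quotient, which take up Sections 3--5, 7 and 8 of \cite{AGM}.

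Our main observation is that the \emph{vertex} groups of the hierarchy can be sorted into finitely many malnormal collections, each of which contains all the peripheral subgroups up to conjugacy. A filling of the given peripheral structure is then also a filling of each of these larger structures. Osin's theorem \cite{Osin07} therefore shows at once that the filled vertex groups embed in the quotient and are quasiconvex and almost malnormal there. The edge groups inherit these properties, being intersections of vertex groups.

This removes the theorems on fillings of relatively quasiconvex subgroups \cite{AGM09}, on height under filling \cite[Appendix]{VH}, and on virtual malnormality \cite{HrW}, all of which are used in \cite{AGM}. Since edge groups need no separate study, we also do without hierarchies of spaces, augmented complexes, and the analysis of edge spaces and accidental parabolics. The geometry that remains follows from one inequality about projections in a cube complex.

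Several ideas are borrowed. The mod $2$ cover in Section \ref{s:hierarchy} is Wise's. Attaching whole peripheral subcomplexes to the pieces of this cover is the idea of \cite[Section 5]{AGM}, and our hierarchy is a version of the one built there. Parts (1) and (2) of Theorem \ref{t:clusters} correspond to the combination theorem of \cite[Section 4]{AGM}, with a different proof. Lemma \ref{l:cores} is the bound on pieces familiar from \cite{Wise}. Lemma \ref{l:behrstock} is a cubical form of Behrstock's inequality \cite{Beh}, and we iterate it in the usual way (compare \cite{BBF}). The device of regarding a filling as a filling of a larger peripheral subgroup appears, for other purposes, in \cite[Section 4.2]{FFS}.

\section{Outline}

A group is \emph{virtually special} if some finite-index subgroup is the fundamental group of a compact, nonpositively curved, special cube complex. We write $H\dotnorm G$ for a normal subgroup of finite index.

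\begin{definition}
Let $\mc P=\{P_1,\dots,P_m\}$ be subgroups of $G$. The \emph{filling} with \emph{kernels} $N_i\lhd P_i$ is the quotient $G(N_1,\dots,N_m)$ of $G$ by the normal closure of $\bigcup N_i$. We call $\mc P$ \emph{malnormal} if $gP_ig^{-1}\cap P_j$ is trivial except when $i=j$ and $g\in P_i$. Replacing ``trivial'' by ``finite'' defines \emph{almost malnormal}.
\end{definition}

We prove the following, which is \cite[Theorem 2.7]{AGM}.

\begin{theorem}[Main Theorem]\label{t:main}
Let $G$ be a virtually special hyperbolic group which is hyperbolic relative to $\mc P=\{P_1,\dots,P_m\}$. Then there exist $\dot P_i\dotnorm P_i$ with the following property. If for every $i$ the subgroup $N_i\lhd P_i$ lies in $\dot P_i$ and $P_i/N_i$ is hyperbolic and virtually special, then $G(N_1,\dots,N_m)$ is hyperbolic and virtually special.
\end{theorem}

\begin{corollary}[Wise's MSQT]
The group $G(N_1,\dots,N_m)$ is hyperbolic and virtually special whenever $N_i\dotnorm P_i$ and $N_i\le\dot P_i$ for all $i$.
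\end{corollary}

Write $\bP$ for the set of all $G$--conjugates of the infinite members of $\mc P$. By a \emph{peripheral family} in a torsion-free hyperbolic group we mean the set of all conjugates of a finite malnormal collection of nontrivial quasiconvex subgroups. Sections \ref{s:cores}--\ref{s:hierarchy} prove the next theorem, and Section \ref{s:proof} deduces Theorem \ref{t:main} from it.

\begin{theorem}[Peripheral Hierarchy]\label{t:hierarchy}
Let $(G,\mc P)$ be as in Theorem \ref{t:main}, with $G$ infinite. There are a torsion-free $\Gamma\dotnorm G$ and peripheral families $\mc V_0,\dots,\mc V_\ell$ in $\Gamma$ such that:
\begin{enumerate}
\item $\mc V_0=\{P\cap\Gamma\mid P\in\bP\}$ and $\mc V_\ell=\{\Gamma\}$.
\item For each $j$, every member of $\mc V_0$ lies in a member of $\mc V_j$.
\item For $j\ge1$, each $V\in\mc V_j$ acts on a tree, cocompactly and without inversions. Every member of $\mc V_0$ contained in $V$ fixes a vertex, and every nontrivial vertex stabilizer belongs to $\mc V_i$ for some $i<j$.
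\end{enumerate}
\end{theorem}

\subsection{Quoted results}
Beyond textbook facts on trees, cube complexes and quasiconvex subgroups, we use four results. All four are also inputs to \cite{AGM}.

\begin{theorem}\label{t:special}
Let $G_0$ be the fundamental group of a compact special cube complex with universal cover $X$. Suppose that $G_0$ is hyperbolic and $H\le G_0$ is quasiconvex.
\begin{enumerate}
\item \cite[Theorem 1.3]{HW08} For each $g\in G_0\smallsetminus H$ there is $G_1\dotnorm G_0$ with $g\notin G_1H$. In particular, $G_0$ is residually finite.
\item \cite[Theorem H]{Hag}, \cite{SW} Every finite subset of $X$ lies in an $H$--invariant convex subcomplex on which $H$ acts cocompactly.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 7.11]{Bow}, \cite[Proposition 2.36, Lemma 5.4]{Osin06}}]\label{t:relhyp}
A hyperbolic group is hyperbolic relative to a finite collection of subgroups exactly when the collection is almost malnormal and its members are quasiconvex.
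\end{theorem}

\begin{theorem}[{Dehn filling \cite[Theorem 1.1, Corollary 1.2]{Osin07}}]\label{t:osin}
Let a finitely generated group $G$ be hyperbolic relative to $\{P_1,\dots,P_m\}$. There is a finite set $\Phi\subset G\smallsetminus\{1\}$ such that, whenever the kernels $N_i\lhd P_i$ miss $\Phi$, the natural maps $P_i/N_i\to G(N_1,\dots,N_m)$ are injective and the filling is hyperbolic relative to their images. If in addition each $P_i/N_i$ is hyperbolic, so is the filling.
\end{theorem}

\begin{theorem}[{Hsu--Wise \cite{HsuWise} and Haglund--Wise \cite{HW12}; see \cite[Theorem 11.2]{Wise}}]\label{t:comb}
Suppose a hyperbolic group splits as a finite graph of virtually special groups, and each edge group is quasiconvex and almost malnormal in the whole group. Then the group is virtually special.
\end{theorem}

\subsection{Conventions}
Fix $(G,\mc P)$ as in Theorem \ref{t:hierarchy}. Fix a finite-index subgroup $G_0$ which is the fundamental group of a compact special cube complex, and let $X$ be the universal cover. Then $G_0$ is torsion-free and acts freely and cocompactly on $X$.

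Points of $X$ are vertices, and distances and geodesics are taken in the $1$--skeleton. We write $\nb_r$ for closed $r$--neighborhoods. Choose an integer $\delta\ge1$ so that every vertex on a side of a geodesic quadrilateral is within $\delta$ of a vertex on another side. This gives:
\begin{itemize}
\item[(Q)] A geodesic with both ends within $r$ of a convex subcomplex $A$ lies in $\nb_{r+\delta}(A)$. Its vertices at distance more than $r+\delta$ from both ends lie in $\nb_\delta(A)$.
\end{itemize}

For a convex subcomplex $Y$, let $\pi_Y(x)$ be the unique vertex of $Y$ nearest to $x$. A hyperplane separates $x$ from $\pi_Y(x)$ if and only if it separates $x$ from $Y$. Hence $\pi_Y(x)$ lies on a geodesic from $x$ to any given vertex of $Y$. In particular, $\pi_Y(A)\subseteq A$ for every convex subcomplex $A$ which meets $Y$.

\section{Projections to peripheral cores}\label{s:cores}

In this section we represent $\bP$ by convex subcomplexes and prove the inequality on which Section \ref{s:clusters} rests.

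\begin{lemma}\label{l:pass}
Let $Y$ be convex, let $\gamma$ be a geodesic from $x$ to $y$, and let $\sigma$ be a geodesic from $\pi_Y(x)$ to $\pi_Y(y)$. Every vertex $v$ of $\sigma$ at distance more than $\delta$ from both its ends lies in $\nb_\delta(\gamma)$.
\end{lemma}

\begin{proof}
A vertex $u$ on a geodesic from $x$ to $\pi_Y(x)$ projects to $\pi_Y(x)$, so $d(u,v)\ge d(\pi_Y(x),v)>\delta$. The same holds at $y$. Thus the side of the quadrilateral which passes within $\delta$ of $v$ is $\gamma$.
\end{proof}

\begin{lemma}[Cores]\label{l:cores}
There are convex subcomplexes $Y_P$ for $P\in\bP$, and an integer $B\ge2\delta+2$, such that:
\begin{enumerate}
\item $gY_P=Y_{gPg^{-1}}$ for $g\in G_0$, the group $P\cap G_0$ acts cocompactly on $Y_P$, and each vertex lies in $Y_P$ for only finitely many $P$.
\item $\diam\pi_{Y_P}(Z)\le B$ if $Z=Y_Q$ with $Q\ne P$, or if $Z$ is a convex subcomplex disjoint from $Y_P$.
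\end{enumerate}
\end{lemma}

\begin{proof}
The group $G_0$ acts on $\bP$ by conjugation with finitely many orbits. By Theorem \ref{t:relhyp}, the stabilizer of $P$ is $P\cap G_0$ and is quasiconvex. Apply Theorem \ref{t:special}(2) twice to choose, equivariantly, $(P\cap G_0)$--cocompact convex subcomplexes $Y'_P$ and $Y_P$ with
\[ \nb_{2\delta}(Y'_P)\subseteq Y_P\subseteq\nb_s(Y'_P) \]
for some $s$ independent of $P$. There are finitely many orbits of pairs $(x,P)$ with $x\in Y_P$. Since the action on $X$ is free, (1) follows.

By (1), the triples $(x,P,Q)$ with $P\ne Q$ and $x\in Y_P\cap\nb_\delta(Y_Q)$ form a finite number $M$ of orbits. The group $P\cap Q\cap G_0$ is finite, hence trivial. So each set $Y_P\cap\nb_\delta(Y_Q)$ has at most $M$ vertices.

Now let $\sigma$ be a geodesic joining two points of $\pi_{Y_P}(Z)$. By Lemma \ref{l:pass}, its vertices at distance more than $\delta$ from both ends lie in $Y_P\cap\nb_\delta(Z)$. If $Z=Y_Q$, then $\sigma$ has length at most $M+2\delta+1$. If $\sigma$ has length at least $2s+2\delta+2$, then a middle vertex is within $\delta$ of $Z$ and, by (Q), within $\delta$ of $Y'_P$, so $Z$ meets $Y_P$. Thus $B=M+2s+2\delta+2$ works.
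\end{proof}

We call the $Y_P$ \emph{cores}. They are unbounded, so by (2) distinct members of $\bP$ have distinct cores.

\begin{lemma}[Behrstock inequality]\label{l:behrstock}
Let $Y,Z$ be cores and $x$ a vertex. If $\pi_Y(x)\notin\pi_Y(Z)$, then $\pi_Z(x)\in\nb_B(\pi_Z(Y))$.
\end{lemma}

\begin{proof}
Put $y=\pi_Y(x)$ and $z=\pi_Z(y)$. Some hyperplane $h$ separates $y$ from $\pi_Y(z)$. As $h$ crosses $Y$, it separates neither $x$ from $y$ nor $z$ from $\pi_Y(z)$. So $h$ separates $y$ from $z$, and therefore from $Z$. The halfspace of $h$ containing $x$ and $y$ is convex and disjoint from $Z$, so $d(\pi_Z(x),\pi_Z(y))\le B$ by Lemma \ref{l:cores}(2).
\end{proof}

\section{A combination theorem for clusters}\label{s:clusters}

Put $R=11B$. In this section $\Gamma$ is any finite-index subgroup of $G_0$, and $\mc A$ is a $\Gamma$--invariant family of nonempty convex subcomplexes, called \emph{blocks}, any two of which are more than $R$ apart.

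\begin{definition}
Let $\Delta(\mc A)$ be the bipartite graph with a vertex for each block and for each core, in which a block is joined to the cores it meets. A \emph{cluster} is a component $\Theta$ of $\Delta(\mc A)$. We write $\Gamma_\Theta$ for its stabilizer in $\Gamma$, and $|\Theta|\subseteq X$ for the union of its blocks and cores.
\end{definition}

A vertex of $X$ lies in at most one block and in finitely many cores. So there are finitely many $\Gamma$--orbits of pairs $(x,Z)$ with $x\in Z$, where $Z$ is a block or core, and likewise of edges of $\Delta(\mc A)$. An element taking one vertex of $\Theta$ to another lies in $\Gamma_\Theta$. It follows that there are finitely many orbits of clusters, and that $\Gamma_\Theta$ acts cocompactly on both $\Theta$ and $|\Theta|$.

\begin{theorem}\label{t:clusters}
With the notation above:
\begin{enumerate}
\item Every cluster is a tree.
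\item Every $\Gamma_\Theta$ is quasiconvex.
\item No nontrivial element of $\Gamma$ stabilizes two distinct clusters.
\end{enumerate}
Consequently the nontrivial groups $\Gamma_\Theta$ form a peripheral family in $\Gamma$.
\end{theorem}

The proof uses two lemmas. A \emph{chain} is a path in $\Delta(\mc A)$ without backtracking.

\begin{lemma}\label{l:chain}
If $Z_0,\dots,Z_k$ is a chain with $k\ge1$ and $Z_k$ is a core, then $\pi_{Z_k}(Z_0)\subseteq\nb_{2B}(Z_{k-1})$.
\end{lemma}

\begin{proof}
Put $Y=Z_k$ and $A=Z_{k-1}$. The case $k=1$ is the inclusion $\pi_Y(A)\subseteq A$. For $k\ge2$, put $Y'=Z_{k-2}$. The set $\pi_Y(Y')$ has diameter at most $B$ and meets $\pi_Y(A)\subseteq A$. This and the symmetric statement give
\[ \pi_Y(Y')\cup\pi_{Y'}(Y)\subseteq\nb_B(A), \]
which settles $k=2$. Let $k\ge3$ and $x\in Z_0$. By induction $\pi_{Y'}(x)$ is within $2B$ of the block $Z_{k-3}\ne A$, so it is not in $\pi_{Y'}(Y)$. Lemma \ref{l:behrstock} now gives $\pi_Y(x)\in\nb_B(\pi_Y(Y'))\subseteq\nb_{2B}(A)$.
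\end{proof}

Suppose $Z_0,\dots,Z_k$ is a chain, $x\in Z_0$ and $y\in Z_k$. Applying the lemma from both ends, we get
\begin{equation}\label{e:far}
d\bigl(\pi_{Z_j}(x),\pi_{Z_j}(y)\bigr)>R-4B=7B\qquad\text{for every core $Z_j$ with $0<j<k$.}
\end{equation}

\begin{lemma}\label{l:outside}
If a core $Y$ is not a vertex of the cluster $\Theta$, then $\diam\pi_Y(|\Theta|)\le5B$.
\end{lemma}

\begin{proof}
Given $x,y\in|\Theta|$, choose a chain $Z_0,\dots,Z_k$ in $\Theta$ with $x\in Z_0$ and $y\in Z_k$. Put $S_j=\pi_Y(Z_j)$. Consecutive sets $S_j$ meet. Each has diameter at most $B$, since $Y$ misses the blocks of $\Theta$ and differs from its cores.

If $Z_j$ is a core with $0<j<k$, then by \eqref{e:far} one of $\pi_{Z_j}(x)$ and $\pi_{Z_j}(y)$ lies outside $\pi_{Z_j}(Y)$. By Lemma \ref{l:behrstock}, $\nb_B(S_j)$ then contains $\pi_Y(x)$ or $\pi_Y(y)$.

Let $i$ be the largest index with $\pi_Y(x)\in\nb_B(S_i)$. Then $\pi_Y(y)\in\nb_B(S_j)$ for some $j$ with $i\le j\le i+2$: take $j=k$ if $i\ge k-2$, and otherwise take whichever of $i+1$, $i+2$ indexes a core. Hence $d(\pi_Y(x),\pi_Y(y))\le B+3B+B$.
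\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clusters}]
(1) An embedded cycle would give a chain from a block $Z_0$ to a core $Z_k$ meeting $Z_0$, with $Z_{k-1}\ne Z_0$. A vertex of $Z_0\cap Z_k$ is its own projection to $Z_k$, so Lemma \ref{l:chain} gives $d(Z_0,Z_{k-1})\le2B$. This contradicts the separation of the blocks.

(2) If $\Theta$ is a single core $Y_P$, then $\Gamma_\Theta=P\cap\Gamma$ is quasiconvex. Otherwise let $x,y$ lie in blocks of $\Theta$, let $A_0,Y_1,A_1,\dots,Y_k,A_k$ be the chain joining these blocks, and let $\gamma$ be a geodesic from $x$ to $y$. By Lemma \ref{l:chain},
\[ p_i:=\pi_{Y_i}(x)\in\nb_{2B}(A_{i-1}),\qquad q_i:=\pi_{Y_i}(y)\in\nb_{2B}(A_i). \]
By \eqref{e:far} and Lemma \ref{l:pass}, there are vertices $p'_i,q'_i$ of $\gamma$ within $2\delta+1\le B$ of $p_i,q_i$ respectively. Any two consecutive terms of $x,p'_1,q'_1,\dots,p'_k,q'_k,y$ lie within $3B$ of a single block or core of $\Theta$, and the segments of $\gamma$ between consecutive terms cover $\gamma$. By (Q), $\gamma\subseteq\nb_{3B+\delta}(|\Theta|)$. As $\Gamma_\Theta$ is cocompact on $|\Theta|$, the orbit $\Gamma_\Theta x$ is quasiconvex.

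(3) Suppose $g\ne1$ stabilizes distinct clusters $\Theta$ and $\Theta'$. It has infinite order, so its orbits in $X$ are unbounded. Up to exchanging the clusters, there are three cases.

\emph{Case 1: $g$ fixes a core $Y$ of $\Theta$.} Then $\pi_Y(|\Theta'|)$ is $g$--invariant, hence unbounded. This contradicts Lemma \ref{l:outside}.

\emph{Case 2: $g$ fixes no vertex of $\Theta$.} Since $g$ preserves the bipartition, it translates along a line in this tree. Let $A^-,Y,A^+$ be a block, core and block occurring consecutively on the line, in the direction of translation. Choose $x\in Y$ and $x'\in|\Theta'|$. Lemma \ref{l:chain} gives $\pi_Y(g^{\pm k}x)\in\nb_{2B}(A^\pm)$ for $k\ge1$.

The convex hull $I$ of $\{x,x'\}$ is finite, so it meets only finitely many of the distinct cores $g^kY$, $k\in\bZ$. For large $k$, then, $g^{\pm k}I$ is disjoint from $Y$, and Lemma \ref{l:cores}(2) gives $\pi_Y(g^{\pm k}x')\in\nb_{3B}(A^\pm)$. These two points of $\pi_Y(|\Theta'|)$ are more than $R-6B=5B$ apart, again contradicting Lemma \ref{l:outside}.

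\emph{Case 3: $g$ fixes a block $A$ of $\Theta$ and a block $A'$ of $\Theta'$.} For $x\in A$, geodesics from $x$ to $g^kx$ lie in $A$, are arbitrarily long, and have both ends at distance $d(x,A')$ from $A'$. By (Q), $d(A,A')\le\delta<R$, which is impossible.
\end{proof}

\section{A hierarchy of peripheral structures}\label{s:hierarchy}

In this section we prove Theorem \ref{t:hierarchy}. We cut $X$ along successively more hyperplanes, and apply Theorem \ref{t:clusters} at every stage.

\subsection{The blocks}

\begin{lemma}\label{l:color}
There is $G_1\dotnorm G_0$ such that no path of length at most $R$ crosses two distinct hyperplanes in the same $G_1$--orbit.
\end{lemma}

\begin{proof}
Up to the action of $G_0$, such paths cross only finitely many pairs $(h,gh)$ of distinct hyperplanes with $g\in G_0$. Hyperplane stabilizers are quasiconvex, so for each representative pair Theorem \ref{t:special}(1) gives $G_1\dotnorm G_0$ with $gh\notin G_1h$. Intersect these subgroups. Normality takes care of the translates of the pairs.
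\end{proof}

Call the $G_1$--orbits of hyperplanes \emph{colors}, and number them $1,\dots,n$. Fix a vertex $o$. Let $f_i(x)\in\bZ/2$ be the parity of the number of hyperplanes of color $i$ separating $o$ from $x$, and put $f=(f_1,\dots,f_n)$. For $g\in G_1$ we have $f(gx)=f(go)+f(x)$. So $g\mapsto f(go)$ is a homomorphism to $(\bZ/2)^n$ whose kernel preserves $f$. Choose $\Gamma\dotnorm G$ inside this kernel.

Let $w$ be a binary word of length $k$, where $0\le k\le n$. Let $X_w$ be the set of vertices $x$ such that $f(x)$ begins with $w$. The \emph{$w$--block} of $x\in X_w$ is spanned by the vertices which no hyperplane of color at most $k$ separates from $x$. It is an intersection of halfspaces, so it is convex. The $w$--blocks partition $X_w$, and they form a $\Gamma$--invariant family $\mc A_w$.

Suppose $x,y\in X_w$ and $d(x,y)\le R$. For $i\le k$, the number of hyperplanes of color $i$ separating $x$ from $y$ is even, and it is at most one by Lemma \ref{l:color}. So $x$ and $y$ lie in the same block. Thus distinct $w$--blocks are more than $R$ apart, and Theorem \ref{t:clusters} applies to $\mc A_w$. We call its clusters \emph{$w$--clusters}.

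\subsection{The trees}

\begin{lemma}\label{l:tree}
Let $w$ have length $k<n$, and let $\Theta$ be a $w$--cluster. Then $\Gamma_\Theta$ acts cocompactly and without inversions on a tree $T$, and every vertex stabilizer is $\Gamma_\Xi$ for some $w0$--cluster or $w1$--cluster $\Xi$. If $Y_P$ is a core of $\Theta$, then $P\cap\Gamma$ fixes a vertex of $T$.
\end{lemma}

\begin{proof}
For $\epsilon\in\{0,1\}$, inclusion of blocks defines a graph map $\Delta(\mc A_{w\epsilon})\to\Delta(\mc A_w)$ which is the identity on cores. The vertices of $T$ of \emph{type $\epsilon$} are the $w\epsilon$--clusters which map into $\Theta$. Vertices of different types are regarded as distinct. For a vertex $x$ in a block of $\Theta$, let $\phi(x)$ be the cluster of the $w0$--block or $w1$--block containing $x$. Make $T$ a graph without multiple edges by joining
\begin{itemize}
\item $\phi(x)$ to $\phi(y)$, whenever $x,y$ are adjacent vertices in a block of $\Theta$ and $f_{k+1}(x)\ne f_{k+1}(y)$;
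\item the $w0$--cluster of $Y$ to the $w1$--cluster of $Y$, for each core $Y$ of $\Theta$. Call this edge $e_Y$.
\end{itemize}
The group $\Gamma_\Theta$ acts on $T$ preserving types. The action is cocompact because those on $\Theta$ and $|\Theta|$ are. A vertex $\Xi$ of $T$ determines $\Theta$, so its stabilizer is all of $\Gamma_\Xi$. The group $P\cap\Gamma$ fixes $e_{Y_P}$. It remains to show that $T$ is a tree.

Let $A$ be a block of $\Theta$. Adjacent vertices of $A$ with the same value of $f_{k+1}$ have the same image, so $\phi$ is a simplicial map on the $1$--skeleton of $A$. At most one of the two hyperplanes through a square has color $k+1$, so the boundary of a square maps to a vertex or a single edge. Hence $\phi$ extends over the $2$--skeleton of $A$, which is simply connected. If $A$ meets a core $Y$, then $A\cap Y$ is convex, hence connected, and $\phi(A\cap Y)\subseteq e_Y$. Since the connected subgraphs $\phi(A)$ and $e_Y$ cover $T$, and $\Theta$ is connected, $T$ is connected.

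Let $\tilde T$ be the universal cover of $T$. Working outward from a root of the \emph{tree} $\Theta$, choose a lift $\tilde\phi$ of $\phi$ on each block and a lift $\tilde e_Y$ for each core, so that $\tilde\phi(A\cap Y)\subseteq\tilde e_Y$ whenever $A$ meets $Y$. Each new choice is subject to just one such condition, which can be met because $A\cap Y$ is connected.

Let $\Xi$ be a vertex of $T$. Each block of $\Xi$ is sent by $\tilde\phi$ to a single lift of $\Xi$. Each core $Y$ of $\Xi$ also picks out a lift, namely an end of $\tilde e_Y$. A block and a core which meet give the same lift. As the cluster $\Xi$ is connected, all these lifts coincide. Adjacent vertices of $T$ receive adjacent lifts, since every edge of $T$ is an $e_Y$ or the image of an edge under $\phi$. So $\tilde T\to T$ has a section, and $T$ is a tree.
\end{proof}

\subsection{Proof of Theorem \ref{t:hierarchy}}
List the binary words of length at most $n$ as $w_1,\dots,w_\ell$, with longer words first. Let $\mc V_j$ consist of the nontrivial stabilizers of $w_j$--clusters. This is a peripheral family by Theorem \ref{t:clusters}. So is $\mc V_0=\{P\cap\Gamma\mid P\in\bP\}$, by the same theorem with no blocks. The word $w_\ell$ is empty and its only block is $X$, so $\mc V_\ell=\{\Gamma\}$. This gives (1).

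The group $P\cap\Gamma$ stabilizes the $w_j$--cluster of $Y_P$, which gives (2). By Theorem \ref{t:clusters}(3) it stabilizes no other $w_j$--cluster, so $P\cap\Gamma\le\Gamma_\Theta$ only when $Y_P$ is a core of $\Theta$. If $w_j$ has length less than $n$, then (3) is now Lemma \ref{l:tree}. If $w_j$ has length $n$, its blocks are single vertices and have trivial stabilizers. In that case the action of $\Gamma_\Theta$ on the tree $\Theta$ itself satisfies (3). \qed

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $G$ is infinite. Take $\Gamma$ and $\mc V_0,\dots,\mc V_\ell$ from Theorem \ref{t:hierarchy}. By Theorem \ref{t:relhyp}, $\Gamma$ is hyperbolic relative to a set of conjugacy representatives of each $\mc V_j$. Let $\Phi$ be the union of the finite sets given by Theorem \ref{t:osin} for these $\ell+1$ structures and for $(G,\mc P)$. As $G$ is residually finite, there is $\dot G\dotnorm G$ which lies in $\Gamma$ and misses $\Phi$. Define
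\[ \dot P_i=P_i\cap\dot G. \]
This group is trivial when $P_i$ is finite, because $\Gamma$ is torsion-free.

Let the $N_i$ be as in the statement, let $K\le\dot G$ be their normal closure in $G$, and denote images in $\bar G=G/K$ by bars. By Theorem \ref{t:osin}, $\bar P_i\cong P_i/N_i$ and $\bar G$ is hyperbolic. So its finite-index subgroup $\bar\Gamma=\Gamma/K$ is hyperbolic too.

\medskip\noindent\textbf{Step 1: Change of peripheral structure.}
The group $K$ is generated by its intersections with the members of $\mc V_0$, since these contain all the nontrivial conjugates of the $N_i$. Fix $j$, and for $V\in\mc V_j$ put
\[ K_V=\langle\,K\cap U\mid U\in\mc V_0,\ U\le V\,\rangle. \]
For $g\in\Gamma$ we have $gK_Vg^{-1}=K_{gVg^{-1}}$, and in particular $K_V\lhd V$. By Theorem \ref{t:hierarchy}(2), the groups $K_V$ generate $K$. Therefore $\bar\Gamma$ is the filling of $\Gamma$ along the representatives of $\mc V_j$ with kernels $K_V$. These kernels lie in $\dot G$, so they miss $\Phi$. Theorems \ref{t:osin} and \ref{t:relhyp} give, for every $j$ and every $V\in\mc V_j$:
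\begin{equation}\label{e:key}
K\cap V=K_V,\quad\text{and $\bar V$ is quasiconvex and almost malnormal in $\bar\Gamma$.}
\end{equation}

\medskip\noindent\textbf{Step 2: Induction.}
We show by induction on $j$ that $\bar V$ is virtually special for all $V\in\mc V_j$. If $j=0$, then $\bar V$ has finite index in a conjugate of some $\bar P_i$, so this holds by hypothesis.

Let $j\ge1$, and let $V$ act on the tree $T$ of Theorem \ref{t:hierarchy}(3). The group $K_V$ is generated by subgroups which fix vertices, so $K_V\backslash T$ is a tree \cite[I.5.4]{Serre}. By \eqref{e:key}, $\bar V=V/K_V$, and this group is hyperbolic. It acts on $K_V\backslash T$ cocompactly and without inversions, and the vertex stabilizers are the images of those of $T$. Each is therefore trivial or equal to $\bar U$ for some $U\in\mc V_i$ with $i<j$. So each is virtually special by induction, and is quasiconvex and almost malnormal in $\bar\Gamma$ by \eqref{e:key}.

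An edge stabilizer is the intersection of two vertex stabilizers. Hence it too is quasiconvex and almost malnormal in $\bar\Gamma$, and so in $\bar V$. By Theorem \ref{t:comb}, $\bar V$ is virtually special.

Taking $j=\ell$ shows that $\bar\Gamma$, and hence $\bar G$, is virtually special.
\end{proof}

\begin{remark}
In \cite[Section 6]{AGM}, Theorem \ref{t:comb} is stated with the word ``malnormal'', and in \cite[Section 8]{AGM} that condition is checked by bounding height, which gives almost malnormality. Our argument works with either reading. The families $\mc V_j$ are malnormal, and a malnormal peripheral structure stays malnormal in every filling whose kernels miss a suitable finite set \cite[Proposition 3.4]{GM18}. After enlarging $\Phi$, the word ``almost'' can thus be dropped from \eqref{e:key} and from Step 2.
\end{remark}

\end{document}
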